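\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\btau}{\boldsymbol\tau}
\DeclareMathOperator{\red}{red}

\begin{document}

\title[Infinitely many vanishing moments]{Polynomials orthogonal to infinitely many powers of a given polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
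Pakovich and Muzychuk described the polynomials $q$ orthogonal on a segment $[a,b]$ to all powers of a given polynomial $P$. We describe those orthogonal to infinitely many powers, however sparse. The set of $k$ with $\int_a^bP^kq\,dz=0$ is either finite or the union of one arithmetic progression and a finite set. Unless $P$ has an explicit symmetric form, infinitely many vanishing moments force all moments to vanish. Over a number field, the exceptional $k$ are bounded by an effective power of the height.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following problem: {\it given a non-constant $P\in\C[z]$ and distinct points $a,b\in\C$, find all non-zero $q\in\C[z]$ for which the moment
\begin{equation}\label{mom}
m_k=\int_a^bP^k(z)q(z)\,dz
\end{equation}
vanishes for infinitely many integers $k\ge0$.} We keep these assumptions on $P,q,a,b$ throughout, and write
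$$Q=\int q\,dz,\qquad Z=\{k\ge0:\ m_k=0\}.$$

With ``all'' in place of ``infinitely many'', this is the polynomial moment problem of Briskin, Fran\c{c}oise and Yomdin \cite{bfy}. It comes from the center problem for the Abel equation $y'=P'y^2+\varepsilon qy^3$, where the $m_k$ govern the first variation in $\varepsilon$ of the return map. Say that a polynomial $Q$ is {\it reducible for} $P$ if
$$P=\tilde P(W),\qquad Q=\tilde Q(W),\qquad W(a)=W(b)$$
for some polynomials $\tilde P,\tilde Q,W$. A change of variable shows that $Q'$ is then orthogonal to every power of $P$. Pakovich and Muzychuk proved that all solutions are built from these.

\begin{theoremA}[{\cite[Theorem 1.1]{pm}}]
All the moments \eqref{mom} vanish if and only if $Q$ is a sum of polynomials reducible for $P$.
\end{theoremA}

Later Pakovich \cite{pa1} showed that three summands suffice, and listed them. The hypothesis of Theorem A has also been weakened. It is enough that $m_k=0$ for all large $k$ (Pakovich \cite{pa2}), or for all $k\le2+\deg q+3(\deg P-1)^2$ (Batenkov and Binyamini \cite{bb}). Both results need a long run of consecutive zeros.

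For scattered zeros one can use the fact that $m_k$ satisfies a linear recurrence with polynomial coefficients. By a theorem of B\'ezivin \cite{be} and Methfessel \cite{me}, the set $Z$ is then a union of finitely many arithmetic progressions and a set of density zero. Together with Theorem A, this describes $q$ when $Z$ has positive upper density, but it says nothing about sparse infinite sets. For recurrences with constant coefficients the set of density zero is finite, by the Skolem--Mahler--Lech theorem \cite{le}. Bell, Burris and Yeats \cite{bby} extended this to recurrences whose two extreme coefficients are non-zero constants. The terms of such a sequence lie in a finitely generated ring, which already fails for the moments $1/(k+1)$. As far as we know, finiteness for general recurrences is open. Our main result establishes it for polynomial moments.

\begin{theorem}\label{main}
If $Z$ is infinite, then there are integers $0\le r<d$ such that $Z$ is the union of the progression $\{r,r+d,r+2d,\dots\}$ and a finite set. Furthermore, $d=1$, so that $Q$ is a sum of polynomials reducible for $P$, unless
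\begin{equation}\label{sym}
P=V^sG(V^f),\qquad V(a)^f=V(b)^f,\qquad V(a)\ne V(b)
\end{equation}
for some polynomials $V,G$ and coprime integers $s\ge1$, $f\ge2$.
\end{theorem}

In view of Theorem A this solves our problem: {\it $Z$ is infinite if and only if, for some $0\le r<d$, the polynomial $\int P^rq\,dz$ is a sum of polynomials reducible for $P^d$.} The exception \eqref{sym} cannot be narrowed. Whenever it holds, the polynomial $q=V'$ has $m_0\neq0$, while $m_k=0$ if $f$ divides $sk+1$.

Theorem \ref{main} also determines exactly which sets of exponents may replace the set of all exponents in Theorem A.

\begin{theorem}\label{sets}
For a set $E$ of non-negative integers the following are equivalent.
\begin{itemize}
\item[(i)] For all $P,q,a,b$, the equalities $m_k=0$, $k\in E$, imply that $Q$ is a sum of polynomials reducible for $P$.
\item[(ii)] For every $d\ge2$, at least two residue classes modulo $d$ contain infinitely many elements of $E$.
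\end{itemize}
\end{theorem}

For example, one may take the squares, or the numbers $j!+j$. For algebraic data we also bound the finite set in Theorem \ref{main}.

\begin{theorem}\label{eff}
Suppose that $a,b$ and the coefficients of $P,q$ lie in a number field $K$ and have absolute multiplicative height at most $\cH$, where $\cH\ge3$. Then every $k\in Z$ outside the progression of Theorem \ref{main} (every $k\in Z$, if $Z$ is finite) satisfies $k\le\cH^C$. The constant $C$ is effectively computable and depends only on $K$, $\deg P$ and $\deg q$.
\end{theorem}

The dependence on $\cH$ is optimal apart from the value of $C$. Indeed, for $P=z$ and $q=(L+2)z-(L+1)$ on $[0,1]$, where $L$ is a positive integer, we have $Z=\{L\}$.

Our proofs are arithmetic and exploit the denominators of the moments. Let $n=\deg P$, and let $p$ be a large prime dividing $nk-j$, with $j$ small compared with $p$. For suitable such primes, $p\,m_k$ factors modulo $p$ into the $j$th Puiseux coefficient of $q\,dz$ at infinity and a power of a moment of small index. A single equality $m_k=0$ therefore forces many Puiseux coefficients to have prescribed prime divisors, and we show that this is impossible for large $k$. Prime denominators were used earlier, in an argument of Boyarchenko presented in \cite{fpyz}, for the case where $q=1$ and all moments of large index vanish.

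In the second section we restate Theorem A in terms of Puiseux expansions and find the progressions contained in $Z$. The third section does not mention moments. It bounds the prime divisors of solutions of linear recurrences, by adapting the method of Siegel and Shidlovskii \cite{sh} from differential to difference equations. In the fourth section we prove the congruence and deduce Theorems \ref{main} and \ref{sets}. The fifth section contains the proof of Theorem \ref{eff} and a question that we leave open.

\section{Preliminaries}

\subsection{P-recursive sequences}\label{prec}
Let $F\subset\C$ be a field. Two sequences in $F$ have the same {\it germ} if they agree from some index on. Germs form an $F(x)$-algebra, where $x$ acts as multiplication by the index. We write $\sigma$ for the shift, $(\sigma s)(j)=s(j+1)$.

A sequence $s$ is {\it P-recursive} if the shifts of its germ span a finite-dimensional $F(x)$-space. Equivalently, $\sum_{i=0}^La_i(j)s(j+i)=0$ for $j\ge j_1$, with $a_i\in F[x]$ and $a_L\ne0$. If $s$ is not eventually zero, it cannot vanish at $L$ consecutive indices lying beyond $j_1$ and beyond the real zeros of $a_L$. In particular, the set where $s\ne0$ then has positive lower density.

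\begin{theorem}[\cite{be}, \cite{me}]\label{bm}
The zero set of a complex P-recursive sequence is a union of finitely many infinite arithmetic progressions and a set of density zero.
\end{theorem}

\subsection{Right factors and expansions at infinity}
Multiplying $P$ by a non-zero constant does not change $Z$, so from now on $P$ is monic of degree $n$. Let $w=P^{1/n}=z+\cdots\in\C((z^{-1}))$. Then $\C((z^{-1}))=\C((w^{-1}))$, and we can write
\begin{equation}\label{exp}
q\,dz=\sum_{j\ge-\deg q-1}t_j\,w^{-j}\,\frac{dw}{w},\qquad t_j=t_j(q)=[z^{-1}]\,w^jq,
\end{equation}
where $[z^{-1}]$ denotes the coefficient of $z^{-1}$. Put $\Sigma(q)=\{j:\ t_j\ne0\}$.

A polynomial $W$ is a {\it right factor} of $P^d$ if $P^d\in\C[W]$. The next lemma is a variant of the arguments in \cite[Section 4.2]{pm}.

\begin{lemma}\label{fac}
Let $W$ be a monic right factor of degree $e$ of some $P^d$, $d\geq 1$.
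\begin{itemize}
\item[(i)] A polynomial belongs to $\C[W]$ if and only if it belongs to $\C((w^{-e}))$.
\item[(ii)] In the $w$-expansion of any polynomial, the terms whose exponents are divisible by $e$ add up to an element of $\C[W]$.
\end{itemize}
\end{lemma}

\begin{proof}
If $P^d=A(W)$, then $w^e=A(W)^{1/\deg A}=W+\alpha_0+\alpha_1W^{-1}+\cdots$. Hence $\C((w^{-e}))=\C((W^{-1}))$. A polynomial in this field differs from an element of $\C[W]$ by a polynomial vanishing at infinity, which gives (i).

The sum in (ii) is $1/e$ times the trace from $\C((z^{-1}))$ to $\C((W^{-1}))$. The elements $1,z,\dots,z^{e-1}$ form a basis both of this extension and of $\C[z]$ over $\C[W]$. So the trace of a polynomial lies in $\C[W]$.
\end{proof}

Let $\cD$ be the set of degrees of right factors of positive powers of $P$. By Lemma \ref{fac}, the monic right factor $W_e$ of degree $e\in\cD$ is unique up to an additive constant. Moreover, $P^d\in\C[W_e]$ exactly when $e\mid nd$, and $W_{e'}\in\C[W_e]$ when $e\mid e'$. The degrees of the right factors of a polynomial are closed under gcd and lcm (\cite{en}; see also \cite[Section 3.1]{pm}), so the same is true of $\cD$. Put
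$$\cC=\{e\in\cD:\ W_e(a)=W_e(b)\}.$$
An element of $\cD$ divisible by an element of $\cC$ belongs to $\cC$.

\begin{proposition}\label{crit}
Let $r\ge0$ and $d\ge1$. Then $m_{r+dk}=0$ for all $k\ge0$ if and only if for every $j\in\Sigma(q)$ some $e\in\cC$ divides both $nd$ and $nr-j$.
\end{proposition}

\begin{proof}
The non-zero exponents in the $w$-expansion of $\int P^rq\,dz$ are the numbers $nr-j$, $j\in\Sigma(q)$. If the moments vanish, apply Theorem A to $P^d$ and $P^rq$, and then Lemma \ref{fac}(i).

Conversely, for each $e\in\cC$ dividing $nd$ in turn, subtract from $\int P^rq\,dz$ the remaining terms with exponents divisible by $e$. By Lemma \ref{fac}(ii), each subtracted polynomial is reducible for $P^d$. If the condition holds, nothing is left.
\end{proof}

The condition depends only on $r$ modulo $d$. In particular, if $m_k=0$ for all large $k$, then all the moments vanish.

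\subsection{Progressions contained in $Z$}

\begin{proposition}\label{one}
Fix $d\ge1$, and let $Z^*$ be the set of $r\in\Z$ satisfying the condition of Proposition \ref{crit}. Then $Z^*$ is empty or is one residue class modulo a divisor of $d$. If $Z^*\ne\emptyset,\Z$, then \eqref{sym} holds.
\end{proposition}

\begin{proof}
Let $Z_j$ be the set of $r$ for which some $e\in\cC$ divides $nd$ and $nr-j$. Then $Z^*=\bigcap_{j\in\Sigma(q)}Z_j$, and each $Z_j$ has period $d$. So it suffices to prove both claims for a single $Z_j$.

Let $g\in\cD$ be the lcm of the elements of $\cD$ dividing $n$ and $j$. Write $V=W_g$, $P=P_1(V)$ and $n_1=n/g$. If $g\in\cC$, then $Z_j=\Z$. Assume that $V(a)\ne V(b)$ and $Z_j\ne\emptyset$. In the definition of $Z_j$ we may replace $e$ by $\operatorname{lcm}(e,g)$. After that $\gcd(e,n)=g$, because $\gcd(e,n)$ lies in $\cD$ and divides $n$ and $j$. Thus
$$Z_j=\bigcup_{e\in\cE}\{r:\ e\mid nr-j\},\qquad \cE=\{e\in\cC:\ e\mid nd,\ \gcd(e,n)=g\}.$$
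Let $gf$ be the lcm of $\cE$. Then $gf\in\cE$, $f\ge2$ and $\gcd(f,n_1)=1$. We have $W_{gf}=U(V)$ and $P_1^f=A(U)$ for monic polynomials $U,A$ of degrees $f,n_1$.

Let $x_0$ be a root of $A$ whose multiplicity $\alpha$ is not divisible by $f$. Such a root exists since $f\nmid n_1$. All roots of $U-x_0$ have multiplicity divisible by $f/\gcd(f,\alpha)\ge2$, so they account for at least $f/2$ of the $f-1$ zeros of $U'$. Therefore $x_0$ is unique, and $\alpha\equiv n_1\pmod f$. It follows that $\gcd(f,\alpha)=1$, and that $U-x_0$ is the $f$th power of a linear polynomial.

Adding constants to $V$ and $W_{gf}$, we may assume $W_{gf}=V^f$. Then $P_1^f\in\C[z^f]$, so $P_1(\zeta z)=\zeta^{n_1}P_1(z)$ whenever $\zeta^f=1$. Hence $P_1=z^sG(z^f)$ with $s\equiv n_1\pmod f$, and \eqref{sym} holds.

Finally, let $f_0$ be the order of the root of unity $V(b)/V(a)$. For $f'\mid f$ the polynomial $V^{f'}$ is a right factor of $P^f$, so $gf'\in\cC$ exactly when $f_0\mid f'$. Thus $gf_0$ lies in $\cE$ and divides all its elements. So $Z_j=\{r:\ f_0\mid n_1r-j/g\}$, which is one class modulo $f_0$.
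\end{proof}

\section{Prime divisors of P-recursive sequences}

\subsection{The ring of coefficients}
Every finitely generated subfield $F$ of $\C$ is the fraction field of a ring $\cO=\Z[\xi_1,\dots,\xi_\nu,\theta]$, where the $\xi_i$ are algebraically independent and $\theta$ is integral over $\Z[\xi]$, of degree $\omega$ say. For a number field, $\nu=0$. The monomials $\xi^\alpha\theta^i$, $0\le i<\omega$, form a $\Z$-basis of $\cO$. Put
$$\Big\|\sum n_{\alpha,i}\,\xi^\alpha\theta^i\Big\|=c_0\sum|n_{\alpha,i}|\,2^{|\alpha|},$$
with $c_0\ge1$ so large that $\|\beta\beta'\|\le\|\beta\|\,\|\beta'\|$. The norm of a polynomial, vector or matrix is the sum of the norms of all its coefficients. If $\beta\ne0$, then the product of the primes $p$ with $\beta\in p\cO$ is at most $\|\beta\|$.

\begin{lemma}\label{ring}
{\rm(i)} Let $\delta>0$. Consider at most $H$ homogeneous linear equations over $\cO$ in $M\ge(1+\delta)H$ unknowns. Suppose that the coefficients have norm at most $\exp X$, where $X\ge1+\log M$. Then there is a non-zero solution in $\cO^M$ of norm $\exp O(X)$. The implied constant depends only on $\cO$ and $\delta$.

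{\rm(ii)} Let $\beta\in\cO$ be non-zero. The primes $p$ for which multiplication by $\beta$ on $\cO/p\cO$ is not injective satisfy $\sum\log p=O(1+\log\|\beta\|)$. The implied constant depends only on $\cO$.
\end{lemma}

\begin{proof}
(i) We may assume that $X$ is an integer. The coefficients have degree at most $2X$ in $\xi$. Seek unknowns of degree less than $\lambda X$ in each $\xi_i$. This gives a system over $\Z$ with $M\omega(\lambda X)^\nu$ unknowns and at most $H\omega((\lambda+c_1)X)^\nu$ equations, where $c_1=c_1(\cO)$. For a large integer $\lambda=\lambda(\cO,\delta)$, the ratio of these numbers is at least $1+\delta/2$. The coefficients and the number of unknowns are $\exp O(X)$, so Siegel's lemma over $\Z$ gives the result.

(ii) The determinant of multiplication by $\beta$ on the free $\Z[\xi]$-module $\cO$ is a non-zero polynomial with coefficients $O(\|\beta\|^\omega)$. Since $\mathbb F_p[\xi]$ is a domain, each prime in question divides all these coefficients.
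\end{proof}

\subsection{A zero estimate}
In this subsection $F$ is any subfield of $\C$. Let $\bv$ be a column of $R$ sequences in $F$ such that
\begin{equation}\label{sys}
g(j)\bv(j+1)=B(j)\bv(j),\qquad j\ge j_0.
\end{equation}
Here $j_0\ge1$ is an integer, $g\in F[x]$, and $B$ is an $R\times R$ matrix over $F[x]$ with entries of degree at most $\ell$, where $\ell\ge1$. We always assume that $g\det B$ has no zeros in $[j_0,\infty)$. For a row $\rho\in F(x)^R$ put $(T\rho)(x)=\rho(x+1)B(x)$. Then
\begin{equation}\label{iter}
(T^l\rho)(x)=\rho(x+l)B(x+l-1)\cdots B(x),
\end{equation}
and for polynomial $\rho$ and $j\ge j_0$,
\begin{equation}\label{shift}
(T^l\rho)(j)\,\bv(j)=g(j)\cdots g(j+l-1)\,\rho(j+l)\,\bv(j+l).
\end{equation}

\begin{lemma}\label{zero}
Let $\rho\in F[x]^R$ be non-zero of degree at most $I$, and let $u$ be the dimension of the $F(x)$-span $\cN$ of $\rho,T\rho,T^2\rho,\dots$. If $\rho(j)\bv(j)$ vanishes at more than $uI+(\ell+1)R^2$ consecutive integers $j\ge j_0$, then it vanishes for all $j\ge j_0$.
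\end{lemma}

\begin{proof}
The space $\cN$ is $T$-stable and has the basis $\rho,\dots,T^{u-1}\rho$. Let $X$ be the matrix with these rows. The module $\cN\cap F[x]^R$ is a direct summand of $F[x]^R$. Hence a matrix $Y$ whose rows form a basis of this module has rank $u$ at every point. We have
$$X=MY,\qquad Y(x+1)B(x)=B_1(x)Y(x)$$
for square polynomial matrices $M,B_1$. Comparing ranks shows that $B_1(j)$ is invertible for $j\ge j_0$. Also
$$g(j)Y(j+1)\bv(j+1)=B_1(j)Y(j)\bv(j).$$
So if $Y(j)\bv(j)=0$ for one $j\ge j_0$, then this holds for all $j\ge j_0$.

The polynomial $\det M$ divides the maximal minors of $X$, so it is non-zero of degree at most $uI+\ell R^2$. By \eqref{shift}, $X(j)\bv(j)=0$ for more than $uI+\ell R^2$ values of $j$. For one of them $\det M(j)\ne0$, and then $Y(j)\bv(j)=0$. Since $\rho$ is a polynomial combination of the rows of $Y$, the lemma follows.
\end{proof}

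\subsection{Frames}
To study the divisors of a sequence $s$, we use a system in which almost all coordinates are multiples of $s$.

\begin{definition}
Let $s$ be a sequence in $\cO$ and $0<\eta<1$. An {\it $\eta$-frame} for $s$, with parameters $R,\ell,h$, where $h\ge1$, is a column $\bv=(v_1,\dots,v_R)^{\mathsf T}$ of sequences in $\cO$ with the following properties.
\begin{itemize}
\item[(F1)] The germs of the $v_i$ are linearly independent over $F(x)$, and \eqref{sys} holds with $g$ and $B$ defined over $\cO$.
\item[(F2)] $v_1=1$, and for some integer $1\le R'\le\eta R$ we have $v_i(j)\in s(j)\cO$ for all $i>R'$ and all $j$.
\item[(F3)] $j_0\le\exp h$, $\|B\|\le\exp h$, and $\|\bv(j)\|\le\exp(hj)$ for $j\ge1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{frame}
Let $s,\tau_1,\dots,\tau_\kappa$ be sequences in $\cO$ whose norms grow at most exponentially. Suppose that the $F(x)$-span of the germs of the $\tau_i$ is $\sigma$-stable and contains $s$, and that the zero set of $s$ has density zero. Let $\cV_D$ be the span of the monomials of degree at most $D$ in the sequences $2^j,\tau_1,\dots,\tau_\kappa$.

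Then for every $\eta$ there is an $\eta$-frame for $s$ which is a basis of some $\cV_D$ and consists of monomials of degree at most $D$ in $2^j,s,\tau_1,\dots,\tau_\kappa$. The number $D$ is effectively bounded in terms of $\kappa$ and $\eta$.
\end{lemma}

\begin{proof}
The spaces $\cV_D$ are $\sigma$-stable. The powers of $2^j$ are linearly independent, so $D+1\le\dim\cV_D\le(D+1)^{\kappa+1}$. Since this growth is polynomial, there is a bounded $D\ge2/\eta$ with
$$\dim\cV_{D-1}\ge(1-\eta/2)R,\qquad R=\dim\cV_D.$$
A non-zero element of $\cV_{D-1}$ is P-recursive, hence non-zero on a set of positive lower density. So multiplication by $s$ embeds $\cV_{D-1}$ in $\cV_D$.

Start with the sequence $1$, and add products of $s$ with monomials of degree less than $D$ to get a basis of $F(x)+s\cV_{D-1}$. Complete it by monomials to a basis $\bv$ of $\cV_D$. All but at most $\eta R/2+1\le\eta R$ of its elements are multiples of $s$, which gives (F2) after reordering. The germs $\sigma v_i$ are again independent, so $\sigma\bv=A\bv$ with $A\in GL_R(F(x))$. Clearing denominators gives (F1), and (F3) holds for large $h$.
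\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{gcd}
Let $s$ have an $\eta$-frame with parameters $R,\ell,h$. There is an effective constant $C=C(\cO,R,\ell)$ with the following property. Let $n\ge1$, $H\ge\exp(Ch)$ and $N>nH$ be integers. Let $\Pi$ be the set of primes $p$ such that
$$p\mid N-nj\qquad\text{and}\qquad s(j)\in p\cO$$
for some $0\le j\le H$. Then $\sum_{p\in\Pi}\log p\le12\,\eta H\log N$.
\end{theorem}

\begin{proof}
We construct a polynomial $E\in\cO[x]$ of small degree and norm such that $E(N/n)\ne0$ and $s(j)$ divides $E(j)$ for most $j\le H$. Implied constants depend only on $\cO,R,\ell$. We take $C$ large, so that $j_0/H$ is as small as we need. Note that $R\ge2$, and put
$$\delta=\frac1{R\ell}\le\frac1R\le\eta,\qquad I=\Big\lfloor\frac{(1+\delta)H}{R}\Big\rfloor.$$

{\it The auxiliary row.} Seek $\rho=I!\sum_{i=0}^I\mathbf c_i\binom xi$, with $\mathbf c_i\in\cO^R$, such that $\rho(j)\bv(j)=0$ for $j_0\le j\le H$. After division by $I!$, these are at most $H$ equations in $R(I+1)>(1+\delta)H$ unknowns, with coefficients of norm at most $\exp(2hH)$. Lemma \ref{ring}(i) gives a non-zero solution with $\|\mathbf c_i\|\le\exp O(hH)$. Clearly $\rho\in\cO[x]^R$.

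Let $0\le l\le2\delta H$. The absolute values of the coefficients of $I!\binom{x+l}{i}$ add up to at most $(2H)^I$, and $\|B(x+l)\|\le(2H)^\ell\exp h$. Since $I+\ell l\le4H/R$, formula \eqref{iter} gives
\begin{equation}\label{size}
\deg T^l\rho\le\frac{4H}R,\qquad \log\|T^l\rho\|\le\frac{4H}R\log H+O(hH).
\end{equation}

{\it Non-vanishing.} By (F1), the sequence $\rho(j)\bv(j)$ is not eventually zero. Since $(R-1)I\le(1-R^{-2})H$, Lemma \ref{zero} forces $u=R$. So the determinant $\Delta(x)$ with rows $\rho,T\rho,\dots,T^{R-1}\rho$ is non-zero, of degree at most $(1+\delta)H+O(1)$. It vanishes at the integers $j_0\le j\le H-R+1$, by \eqref{shift} and because $\bv(j)\ne0$. Hence it has at most $\delta H+j_0+O(1)$ other zeros. As $N/n>H$, there is an integer $0\le l\le2\delta H-R$ with $\Delta(N/n+l)\ne0$.

Let $X$ be the matrix with rows $T^l\rho,\dots,T^{l+R-1}\rho$. By \eqref{iter},
$$\det X(x)=\Delta(x+l)\det B(x+l-1)\cdots\det B(x),$$
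so $X(N/n)$ is invertible. Therefore some $R'\times R'$ submatrix $X'$ of the first $R'$ columns has a determinant $E$ with $E(N/n)\ne0$. By \eqref{size},
$$\deg E\le4\eta H,\qquad\log\|E\|\le4\eta H\log H+O(hH).$$

{\it Divisibility.} Let $j_0\le j\le(1-2\delta)H$. Then $X(j)\bv(j)=0$ by \eqref{shift}. By (F2), all entries of $X'(j)(v_1(j),\dots,v_{R'}(j))^{\mathsf T}$ lie in $s(j)\cO$. Multiplying by the adjugate of $X'(j)$ and using $v_1=1$, we get $E(j)\in s(j)\cO$.

The non-zero element $\beta=n^{\deg E}E(N/n)$ of $\cO$ is congruent to $n^{\deg E}E(j)$ modulo $N-nj$. So $\beta\in p\cO$ for every $p\in\Pi$ arising from such a $j$. The contribution of these primes to the sum is at most
$$\log\|\beta\|\le8\eta H\log N+O(hH)\le9\eta H\log N.$$
There remain at most $2\delta H+j_0+1\le3\eta H$ values of $j$. Each contributes at most $\log N$, since $0<N-nj\le N$.
\end{proof}

\section{Reduction of the moments modulo primes}

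\subsection{A difference system for the coefficients $t_j$}
Let $S$ be the monic square-free polynomial with the same roots as $P$. Put
$$U=SP'/P,\qquad\kappa=\deg U=\deg S-1,\qquad\nabla_yf=yUf+(Sf)'.$$
The polynomial $\nabla_yz^i$ has degree $\kappa+i$ and leading coefficient $ny+\kappa+1+i$. So, modulo the image of $\nabla_y$, each polynomial $f$ is congruent to a unique polynomial $\red f$ of degree less than $\kappa$. Its coefficients are rational functions of $y$ without poles in $[0,\infty)$. Identify polynomials of degree less than $\kappa$ with their rows of coefficients, and let $A(y)$ be the matrix of the map $f\mapsto\red(Pf)$, acting on rows.

Fix an integer $0\le c<n$. For $i\ge0$ put
$$y=i+c/n,\qquad\tau_f(i)=t_{c+ni}(f),\qquad\btau=(\tau_{z^0},\dots,\tau_{z^{\kappa-1}})^{\mathsf T}.$$
Since $w^{ny}\nabla_yf=(w^{ny}Sf)'$ has no residue, formula \eqref{exp} gives
\begin{equation}\label{tau}
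\tau_f(i)=(\red f)(y)\,\btau(i),\qquad\btau(i+1)=A(y)\,\btau(i).
\end{equation}
In particular, $\tau_q$ is P-recursive. If $\kappa=0$, then $t_j=0$ for all $j\ge0$.

\begin{lemma}\label{A}
Let $\kappa\ge1$. The matrix $A(y)$ is finite and invertible for $|y|>2$ and at $y=\infty$. The matrix $A_0=A(\infty)$ is diagonalizable, and its eigenvalues are the non-zero critical values of $P$.
\end{lemma}

\begin{proof}
Only the polynomials $\nabla_yz^i$ with $i<n$ are needed to compute $A$. So the poles of $A$ in $\C$ satisfy $|y|<2$.

We have $\nabla_y(Pf)=P\,\nabla_{y+1}f$, so $\nabla_y$ acts on $\C[z]/(P)$. At a root $\alpha$ of $P$ of multiplicity $\nu$,
$$\nabla_y(z-\alpha)^i=S'(\alpha)(\nu y+i+1)(z-\alpha)^i+\text{higher terms},\qquad0\le i<\nu.$$
Hence the action is bijective for $|y|>2$. Any $f$ of degree less than $\kappa$ can then be written as $\nabla_yf_1+Pf_2$ with $\deg f_1<n$. This forces $\deg f_2<\kappa$ and $f=\red(Pf_2)$. So $A(y)$ is invertible.

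For an arbitrary $f$, divide with remainder, $f=Uf_1+\bar f$, and put $Jf=(Sf_1)'$. The operator $J$ does not raise degrees, and $\red(f+y^{-1}Jf)=\bar f$. Therefore
\begin{equation}\label{red}
\red f=\bar f-y^{-1}\,\overline{Jf}+O(y^{-2}),\qquad y\to\infty.
\end{equation}
Thus $A_0$ is multiplication by $P$ on $\C[z]/(U)$. The roots of $U$ are the critical points $\alpha$ of $P$ with $P(\alpha)\ne0$. At each of them, $P-P(\alpha)$ vanishes to higher order than $U$. So $A_0$ is the scalar $P(\alpha)$ on the corresponding local factor.
\end{proof}

Consider the set formed by the critical values of $P$ and the numbers $P(a),P(b)$. Call $(P,a,b)$ {\it non-degenerate} if no quotient of two distinct non-zero elements of this set is a root of unity. Call the class $c$ {\it active} if $\tau_q$ is not eventually zero. The class $0$ is never active, since $P^iq$ has no residue.

\begin{lemma}\label{act}
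If $c$ is not active, then $t_j=0$ for all $j\ge3n$ with $j\equiv c\pmod n$. If $c$ is active and $(P,a,b)$ is non-degenerate, then the zero set of $\tau_q$ has density zero.
\end{lemma}

\begin{proof}
We may assume $\kappa\ge1$. For the first claim, clear denominators in \eqref{tau} and apply Lemma \ref{zero} with $j_0=3$.

Suppose that the second claim fails. By Theorem \ref{bm}, $s=\tau_q$ vanishes at all large $i\equiv i_0\pmod d$, for some $i_0,d$. Then $\sum_{\zeta^d=1}\zeta^{i-i_0}s(i)=0$ for large $i$.

Let $\cL_\zeta$ be the module generated by the germs of the entries of $\zeta^i\btau(i)$ over the ring of rational functions regular at infinity. It is $\sigma$-stable. By \eqref{tau} and \eqref{red}, $s\in\cL_1$. By the relation above, also $s\in\cL'=\sum_{\zeta\ne1}\cL_\zeta$. If $\chi_\zeta$ is the characteristic polynomial of $\zeta A_0$, the Cayley--Hamilton theorem gives
$$\chi_\zeta(\sigma)\big(x^{-l}\cL_\zeta\big)\subset x^{-l-1}\cL_\zeta,\qquad l\ge0.$$
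By non-degeneracy, $\chi_1$ is coprime to $\chi'=\prod_{\zeta\ne1}\chi_\zeta$. Writing $1$ as a combination of $\chi_1^l$ and $(\chi')^l$, we find $s\in x^{-l}(\cL_1+\cL')$ for every $l$. But $\cL_1+\cL'$ is a finitely generated torsion-free module over a discrete valuation ring, hence free. So the germ of $s$ is zero, a contradiction.
\end{proof}

\subsection{A congruence for $p\,m_k$}
Suppose in this subsection that
\begin{equation}\label{int}
a,b\in\cO,\qquad q\in\cO[z],\qquad P=z^n(1+n^2Y)\quad\text{with }Y\in z^{-1}\cO[z^{-1}].
\end{equation}
Then $w^j=z^j\sum_i\binom{j/n}in^{2i}Y^i$, and the numbers $\binom{j/n}in^{2i}$ are integers. For $f\in\cO[z]$, only the terms with $i\le j+\deg f+1$ contribute to $t_j(f)$. Hence $t_j(f)\in\cO$, and
\begin{equation}\label{grow}
\|t_j(f)\|\le\|f\|\,(2\|P\|)^{O(j+1)},\qquad j\ge0,
\end{equation}
with an implied constant depending only on $n$ and $\deg f$.

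Write $[\,\cdot\,]_+$ for the polynomial part of a series in $z^{-1}$. For $1\le e<n$ put
$$f_e=[w^{e-1}w']_+\in\cO[z],\qquad\gamma_l=\int_a^bP^lf_e\,dz.$$
The polynomial $f_e$ is monic of degree $e-1$. Let $\cO_p$ be obtained from $\cO$ by inverting the integers prime to $p$, so that $\cO_p/p\cO_p=\cO/p\cO$.

\begin{proposition}\label{cong}
Suppose that $t_i=0$ whenever $i\ge3n$ and $\gcd(i,n)<e$. Let $k,l,j\ge0$ be integers and $p$ a prime such that
$$nk=\mu p+j,\qquad\mu=nl+e,\qquad p>\max(\mu,\ 3n,\ j+\deg q+1).$$
Then $p\,m_k$ and $\gamma_l$ lie in $\cO_p$, and
$$p\,m_k\equiv t_j\,\gamma_l^{\,p}\pmod{p\cO_p}.$$
\end{proposition}

\begin{proof}
For a Laurent series $\phi$ in $z^{-1}$ over $\cO/p\cO$, let $\tilde\phi$ be the result of raising its coefficients to the $p$th power. We use the Cartier operator in the form
$$\Phi\Big(\sum\phi_iz^i\,\frac{dz}z\Big)=\sum\phi_{ip}z^i\,\frac{dz}z.$$
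It is linear, it kills exact forms, and $\Phi(\phi^p\Omega)=\tilde\phi\,\Phi(\Omega)$ for every form $\Omega$. Write $w=z\prod_{i\ge1}(1-c_iz^{-i})$. Then
$$\frac{dw}w=\Big(1+\sum_{i,\nu\ge1}i\,c_i^\nu z^{-i\nu}\Big)\frac{dz}z,$$
which shows that $\Phi(dw/w)=d\tilde w/\tilde w$. The form $w^i\,dw/w$ is exact if $p\nmid i$. Put $k_0=k-lp$, so that $nk_0=ep+j$. Then \eqref{exp} yields
$$\Phi(P^{k_0}q\,dz)=\sum_it_{nk_0-ip}\,\tilde w^{\,i-1}\,d\tilde w.$$

The terms with $i>e$ vanish, because $j-p<-\deg q-1$. The terms with $0<i<e$ vanish, because $nk_0-ip\ge p>3n$ and $\gcd(nk_0-ip,n)=\gcd(i,n)<e$. The terms with $i\le0$ contain only negative powers of $z$, whereas the left side is a polynomial form. Hence $\Phi(P^{k_0}q\,dz)=t_j\tilde f_e\,dz$, and
\begin{equation}\label{cart}
\Phi(P^kq\,dz)=t_j\,\tilde P^{\,l}\tilde f_e\,dz.
\end{equation}

Write $P^kq=\sum\phi_iz^{i-1}$ and $P^lf_e=\sum_{i=1}^\mu\psi_iz^{i-1}$. In the first sum $1\le i<(\mu+1)p\le p^2$. By \eqref{cart}, $\phi_{ip}\equiv t_j\psi_i^p$. Therefore, in $\cO_p$,
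$$p\,m_k=\sum_i\frac pi\,\phi_i(b^i-a^i)\equiv\sum_{i=1}^\mu\phi_{ip}\frac{b^{ip}-a^{ip}}i\equiv t_j\Big(\sum_{i=1}^\mu\psi_i\frac{b^i-a^i}i\Big)^p=t_j\gamma_l^{\,p}.\qedhere$$
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{sets}}
We need the following case of the prime number theorem for progressions in short intervals; see \cite[Theorem 1.1 and the discussion after it]{tz}. For $n\ge2$ there is an effective $x_0(n)$ such that, if $\gcd(u,n)=1$, then
\begin{equation}\label{pnt}
\sum_{\substack{x-y<p\le x\\ p\equiv u\ (\mathrm{mod}\ n)}}\log p\ \ge\ \frac yn\qquad\text{for }x\ge x_0(n),\quad x^{0.96}\le y\le x/2.
\end{equation}

\begin{proposition}\label{dich}
If $(P,a,b)$ is non-degenerate, then either all the moments vanish or $Z$ is finite.
\end{proposition}

\begin{proof}
{\it Step 1: normalization.} For each $e\in\cC$ dividing $n$ in turn, subtract from $Q$ the terms of its $w$-expansion with exponents divisible by $e$. By Lemma \ref{fac}(ii) we subtract polynomials reducible for $P$, so the moments do not change. If $q$ becomes zero, we are done. Otherwise we have arranged that
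\begin{equation}\label{norm}
\text{no element of $\cC$ divides both $n$ and an element of $\Sigma(q)$.}
\end{equation}
Choose a ring $\cO$ whose fraction field contains $a,b$ and the coefficients of $P,q$. Let $\beta$ be $n^2$ times a common denominator of these numbers. Replace $P,q,a,b$ by
$$\beta^nP(z/\beta),\qquad\beta^{\deg q+1}q(z/\beta),\qquad\beta a,\qquad\beta b.$$
This preserves $Z$, $\Sigma(q)$, $\cC$ and non-degeneracy, and now \eqref{int} holds.

{\it Step 2: no class is active.} By Lemma \ref{act}, the sum \eqref{exp} is then finite, with $j<3n$. Continue $w$ analytically along a path from $a$ to $b$ whose interior avoids the roots of $P$. Let $w_a,w_b$ be its limits at the endpoints. For $k\ge3$,
\begin{equation}\label{elem}
m_k=\sum_{j<3n}t_j\,\frac{w_b^{nk-j}-w_a^{nk-j}}{nk-j}=R_b(k)P(b)^k-R_a(k)P(a)^k.
\end{equation}
Here $R_a,R_b$ are rational functions, and we take $R_a=0$ if $P(a)=0$, and similarly for $b$.

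If $R_aR_b=0$ or $P(a)=P(b)$, then $m_k$ vanishes either for finitely many $k$ or for all large $k$. In the latter case all the moments vanish, by Proposition \ref{crit}. Otherwise $P(b)/P(a)$ is not a root of unity, so \eqref{elem} does not vanish on any infinite progression. After clearing denominators, the Skolem--Mahler--Lech theorem shows that $Z$ is finite.

{\it Step 3: the auxiliary moments.} Now let $c$ be an active class for which $e=\gcd(c,n)$ is minimal. Then $1\le e<n$, and by Lemma \ref{act} the hypothesis of Proposition \ref{cong} on the $t_i$ holds.

The sequence $\gamma_l$ is not eventually zero. Indeed, $-e\in\Sigma(f_e)$. If $\gamma_l=0$ for all $l\ge r$, then Proposition \ref{crit} gives an element of $\cC$ dividing $n$ and $nr+e$. This element divides $e$, and hence every $j\equiv c\pmod n$. Since $c$ is active, this contradicts \eqref{norm}.

Next, $(P^{l+1}z^i)'$ equals $P^l$ times a polynomial of degree $n-1+i$ with leading coefficient $n(l+1)+i$. So for any polynomial $f$, the sequence $\int_a^bP^lf\,dz$ is a combination, with coefficients rational in $l$, of the $n+1$ sequences
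$$P(a)^l,\qquad P(b)^l,\qquad\int_a^bP^lz^i\,dz\quad(0\le i\le n-2).$$
Taking $f=f_e,Pf_e,\dots,P^{n+1}f_e$ and eliminating, we get a non-trivial recurrence of order at most $n+1$ for $\gamma_l$, valid for $l\ge0$. By Subsection \ref{prec}, there is an $l_0$ such that any $n+1$ consecutive indices $l\ge l_0$ include one with $\gamma_l\ne0$.

{\it Step 4: counting primes.} Put $s(i)=t_{c+ni}$ and $\eta=10^{-4}n^{-3}$. By \eqref{tau}, \eqref{grow} and Lemmas \ref{act} and \ref{frame}, $s$ has an $\eta$-frame, with parameters $R,\ell,h$ say. For $\mu=nl+e$ we have $\mu!\,\gamma_l\in\cO$. Enlarging $h$, we may assume that
\begin{equation}\label{h}
l_0\le\exp h,\qquad\|\mu!\,\gamma_l\|\le\exp(h\mu^2)\quad\text{for all }l\geq 0.
\end{equation}
We claim that
\begin{equation}\label{claim}
m_k\ne0\quad\text{for }k\ge\exp(Ch),
\end{equation}
where $C$ is a sufficiently large effective constant depending only on $\cO,n,\deg q,R,\ell$.

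Suppose that $m_k=0$ for such a $k$. Put $N=nk-c$ and $H=\lfloor N^{0.98}\rfloor$. Since $\gcd(c,n)=e$, there is an integer $u$ prime to $n$ with $eu\equiv-c\pmod n$. Take $\mu=nl+e\le N^{0.01}$ with $\gamma_l\ne0$, and consider the primes $p$ such that
$$p\equiv u\pmod n,\qquad N-H<\mu p\le N.$$
By \eqref{pnt}, their logarithms add up to at least $H/(n\mu)$. Discard those for which multiplication by $\mu!\,\gamma_l$ on $\cO/p\cO$ is not injective. By Lemma \ref{ring}(ii) and \eqref{h}, this removes $O(hN^{0.02})$ from the sum, and leaves at least $H/(2n\mu)$.

For a remaining prime, $N-\mu p=ni$ with an integer $0\le i\le H$. So $nk=\mu p+j$, where $j=c+ni<H+n$. Since $p\ge N^{0.99}/2$, Proposition \ref{cong} applies and gives $s(i)\gamma_l^{\,p}=0$ in $\cO/p\cO$. Hence $s(i)\in p\cO$, that is, $p$ belongs to the set $\Pi$ of Theorem \ref{gcd}.

Different $\mu$ give different primes, because $p>H$. By Step 3, the sum of $1/\mu$ over the admissible $\mu$ is at least
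$$\frac{0.01\log N-O(h)}{n(n+1)}\ge\frac{\log N}{400n^2}.$$
Therefore
$$\sum_{p\in\Pi}\log p\ge\frac{H\log N}{800n^3}>12\,\eta H\log N.$$
This contradicts Theorem \ref{gcd} and proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the quotients of non-zero numbers taken from the critical values of $P$ and $P(a),P(b)$. Let $d$ be the lcm of the orders of the roots of unity among them (and $d=1$ if there are none). The non-zero critical values of $P^d$ are the $d$th powers of those of $P$, so $(P^d,a,b)$ is non-degenerate.

Apply Proposition \ref{dich} to $P^d$ and $P^rq$ for $0\le r<d$. Each progression $\{r,r+d,\dots\}$ either lies in $Z$ or meets it in a finite set. By Proposition \ref{crit}, $Z$ is therefore the union of a finite set and the non-negative part of $Z^*$. It remains to apply Proposition \ref{one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
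If (ii) holds and $E\subset Z$, then $Z$ is infinite, and the progression of Theorem \ref{main} must have $d=1$. Theorem A gives (i).

If (ii) fails, then all but finitely many elements of $E$ are congruent to $r$ modulo $d$, for some $d\ge2$ and $0\le r<d$. Take $P=z$, $a=1$, and let $b$ be a primitive $d$th root of unity. For $q\in z^{d-1-r}\C[z^d]$, all $m_k$ with $k\equiv r\pmod d$ vanish. This space has infinite dimension, so it contains some $q\ne0$ with $m_k=0$ for all $k\in E$. But no polynomial is reducible for $P$, since $P(a)\ne P(b)$.
\end{proof}

\section{The size of the exceptional zeros}

Fix a ring $\cO=\Z[\theta]$ with fraction field $K$. In this section, ``bounded'' and $O(\cdot)$ refer to effective constants depending only on $K$, $\deg P$ and $\deg q$. Call a number, polynomial, rational function or matrix over $K$ {\it small} if its size and degree are bounded and its coefficients have height $\cH^{O(1)}$.

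Smallness is preserved by a bounded number of arithmetic operations, and in particular by Cramer's rule. The zeros of a non-zero small polynomial have modulus at most $\cH^{O(1)}$. After multiplication by a positive integer of size $\cH^{O(1)}$, a small polynomial has coefficients in $\cO$ and norm $\cH^{O(1)}$.

In view of \eqref{claim}, the main task is to find a frame with $R,\ell$ bounded and $h=O(\log\cH)$. For this we must control the linear relations between the monomials of Lemma \ref{frame}.

\subsection{Relations between monomials}

\begin{lemma}\label{rel}
Let $P$ be monic and small, let $\kappa\ge1$, and let $D$ be bounded. Let $\bu$ be the column of all monomials of degree at most $D$ in $2^i$ and the entries of $\btau(i)$. Then the space $\cN$ of rows $\rho$ over $K(x)$ for which the germ $\rho\bu$ is zero has a basis of small polynomial rows. These rows satisfy $\rho(i)\bu(i)=0$ for all $i\ge3$.
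\end{lemma}

\begin{proof}
We have $\bu(i+1)=\hat A(y)\bu(i)$, where $\hat A$ is the $D$th symmetric power of $1\oplus2\oplus A$. We first bound the degrees, working in the variable $y=x+c/n$.

Let $\Lambda=\Lambda_0+\Lambda_1/y+\cdots$ be a matrix function with $\Lambda_0$ invertible and diagonalizable. For each eigenvalue $\lambda_0$ of $\Lambda_0$, restrict $\Lambda_1/\lambda_0$ to the eigenspace and project back along the other eigenspaces. Call the eigenvalues of the resulting maps the {\it exponents} of $\Lambda$. The coefficient of $1/y$ in $\Lambda\otimes\Lambda'$ is $\Lambda_1\otimes\Lambda_0'+\Lambda_0\otimes\Lambda_1'$. Hence the exponents of a tensor product are sums of exponents of the factors. The same holds for symmetric and exterior powers, which are constant direct summands of tensor powers.

The exponents of $A$ lie in $[-1,0]$. Indeed, let $f$ be in the $\lambda_0$-eigenspace of $A_0$. By \eqref{red}, $A_1$ sends $f$ to the class of $-(P(P-\lambda_0)f/P')'$ modulo $U$. Near a point $\alpha$ where $P-\lambda_0$ vanishes to order $\nu\ge2$, this operator sends $(z-\alpha)^i$ to
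$$-\lambda_0\,\frac{i+1}\nu\,(z-\alpha)^i+\text{higher terms},\qquad0\le i\le\nu-2.$$
So it is triangular on each local factor, and the exponents are the numbers $-(i+1)/\nu$.

We may assume $u=\dim\cN\ge1$. Put $\Lambda=\wedge^u\hat A$; its exponents lie in $[-uD,0]$. Let $\pi$ be the Pl\"ucker vector of $\cN$, normalized to have coprime polynomial entries. Since $\cN$ is stable under $\rho\mapsto\rho(y+1)\hat A(y)$, we have
$$\pi(y+1)\Lambda(y)=\lambda(y)\pi(y)$$
for a non-zero rational function $\lambda$. By coprimality, the denominators of $\lambda$ and $1/\lambda$ divide the common denominators of $\Lambda$ and $\Lambda^{-1}$ respectively. By Lemma \ref{A}, $\lambda$ therefore has a bounded number of zeros and poles, all in $|y|\le2$, and it is finite and non-zero at infinity. So $\lambda=\lambda_0(1+\lambda_1/y+\cdots)$ with $\lambda_1$ bounded.

Write $\pi=y^L(\pi_0+\pi_1/y+\cdots)$ with $\pi_0\ne0$. Comparing the first two coefficients gives
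$$\pi_0\Lambda_0=\lambda_0\pi_0,\qquad\pi_1(\Lambda_0-\lambda_0)+\pi_0\Lambda_1=\lambda_0(\lambda_1-L)\pi_0.$$
Projecting to the $\lambda_0$-eigenspace shows that $\lambda_1-L$ is an exponent of $\Lambda$. Hence $L$ is bounded. By Cramer's rule, $\cN$ has a basis of polynomial rows of degree at most $L$.

Return to the variable $x$, and apply Lemma \ref{zero} to $\bu$ with $j_0=3$. A polynomial row $\rho$ of degree at most $L$ lies in $\cN$ if and only if $\rho(i)\bu(i)=0$ for $3\le i\le L'$, where $L'$ is bounded. In that case the equality holds for all $i\ge3$. This is a small linear system for the coefficients of $\rho$, so its solution space has a small basis.
\end{proof}

\subsection{Proof of Theorem \ref{eff}}
We follow the proof of Theorem \ref{main}. The critical values of $P$ generate a field of bounded degree, so $d$ is bounded. Hence it suffices to treat the situation of Proposition \ref{dich} with small data, $P$ monic and $Z$ finite.

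By \eqref{exp}, $q=\sum_{j<0}t_j[w^{-j-1}w']_+$. The subtraction in Step 1 only replaces some of the $t_j$ by zero, so $q$ remains small. The number $\beta$ can be taken to be a small positive integer. Thus the data satisfying \eqref{int} have norms $\cH^{O(1)}$.

In Step 2, the functions $R_a,R_b$ have bounded degrees, and their coefficients are algebraic numbers of height $\cH^{O(1)}$. Let $k\ge3$ belong to $Z$. If $R_aR_b=0$, or $P(a)=P(b)$, or $R_b(k)=0$, then $k$ is a zero of a non-zero function of this kind, and $k\le\cH^{O(1)}$. Otherwise
$$(P(b)/P(a))^k=R_a(k)/R_b(k).$$
The logarithmic height of an element of $K^*$ that is not a root of unity has an effective positive lower bound. Comparing heights gives $k=O(\log\cH+\log k)$, which suffices.

In Step 3, the recurrence for $\gamma_l$ is obtained by Cramer's rule from small data. So we can take $l_0\le\cH^{O(1)}$. Also $\|\mu!\,\gamma_l\|\le\mu!\,\cH^{O(\mu)}$. Hence \eqref{h} holds with $h=O(\log\cH)$.

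It remains to examine the frame $\bv$ of Step 4. By Lemma \ref{frame}, $D$ and $R$ are bounded. By \eqref{grow}, $\|\bv(i)\|\le\cH^{O(i)}$ for $i\geq 1$. By \eqref{tau}, $\bv=M\bu$ for a small matrix $M$ over $K(x)$. Since $\bv$ is a basis of $\cV_D$, the rows of $M$ and the rows given by Lemma \ref{rel} together form a basis of the space of all rows.

Expand the rows of $M(x+1)\hat A(x+c/n)$ in this basis and clear denominators. We obtain \eqref{sys} with small $g$ and $B$, valid for all indices $i\ge3$ beyond the zeros of a small polynomial. So $\ell$ is bounded, and (F3) holds with $h=O(\log\cH)$. Now \eqref{claim} gives $k\le\cH^{O(1)}$ for every $k\in Z$. \qed

\medskip
\noindent{\bf Remark.} The example after Theorem \ref{eff} shows that the size of the exceptional zeros must depend on the coefficients. Their number, however, might be bounded in terms of $\deg P$ and $\deg q$ alone, in analogy with Schmidt's theorem on the zero multiplicity of recurrences with constant coefficients \cite{sc}. We have not been able to prove or disprove this. Our argument excludes each large zero separately and does not relate different zeros to one another.

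\end{document}
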